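\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}

\title[The simplicity theorem via wandering states]{A short proof of the simplicity theorem for higher-rank graph $C^*$-algebras via wandering states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Robertson and Sims proved that the $C^*$-algebra of a row-finite locally convex $k$-graph is simple if and only if the graph is cofinal and has no local periodicity. We prove this directly from the Cuntz--Krieger relations. The analytic part of the proof is one explicit sequence of isometries that asymptotically intertwines two representations. We do not remove sources, and we use no groupoid, conditional expectation, AF core, classification of ideals or previously known uniqueness theorem.
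\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the following theorem. All terms are defined in Section~\ref{sec:defs}.

\begin{theorem}[Robertson--Sims \cite{RS2}]\label{main}
Let $\Lambda$ be a row-finite locally convex $k$-graph. Then $C^*(\Lambda)$ is simple if and only if $\Lambda$ is cofinal and has no local periodicity.
\end{theorem}

\subsection*{Previous proofs}
For row-finite graphs without sources, Kumjian and Pask \cite{KP} proved that cofinality and aperiodicity imply simplicity. Robertson and Sims \cite{RS1} completed the characterisation in that case, using the Cuntz--Krieger uniqueness theorem and the classification of gauge-invariant ideals of Raeburn, Sims and Yeend \cite[Theorems 4.3 and 5.2]{RSY}. The proof of Theorem~\ref{main} in \cite{RS2} reduces it to \cite{RS1} through Farthing's removal of sources \cite{Fa} and a Morita equivalence.

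Shotwell \cite{Sh} extended the theorem to finitely aligned graphs, using a uniqueness theorem proved with groupoids in \cite{FMY}. Renault, Sims, Williams and Yeend \cite{RSWY} treated topological $k$-graphs by proving that the boundary-path groupoid is amenable and applying the simplicity criterion of \cite{BCFS}.

The most elementary earlier route that we know is the direct one, taken for the uniqueness theorem in \cite{RSY} and for the simplicity theorem, in the finitely aligned case, by Lewin and Sims \cite{LS}. Its analytic part follows Cuntz \cite{Cu} and has four stages, even for graphs without sources:
\begin{enumerate}
\item show that the elements $s_\mu s_\nu^*$ span a dense subalgebra;
\item average the gauge action to get a faithful conditional expectation onto the core;
\item describe the core as an AF algebra, and deduce that a representation which kills no vertex projection is faithful on it;
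\item construct compressions that remove the terms of nonzero degree from a finite sum while preserving the norm of its degree-zero part.
\end{enumerate}

\subsection*{What is new}
We replace these four stages by Proposition~\ref{key} and a weak$^*$ limit. Call a state $\phi$ of $C^*(\Lambda)$ \emph{wandering at the vertex $v$} if
\[
\phi(s_\mu^*s_\nu)=\delta_{\mu,\nu}\qquad\text{for all paths $\mu,\nu$ with source $v$.}
\]
Proposition~\ref{key} says that an ideal annihilated by a wandering state at every vertex is zero. Its proof consists of one formula, two identities checked on generators, and an average over a cube in $\NN^k$. Sources cost only one extra index in the formula. To our knowledge this criterion, and the resulting proof of Theorem~\ref{main}, are new. Both classical uniqueness theorems follow from it in a few lines.

We prove everything we need about $k$-graphs from the definitions. From general theory we use only basic facts about quotients and states of $C^*$-algebras, the GNS construction, the existence of faithful representations, and the Banach--Alaoglu theorem.

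\subsection*{Ideas taken from elsewhere}
Wandering vectors are a standard tool for families of isometries; see \cite{DKP}. Formula~\eqref{V} is modelled on Popescu's Poisson kernel \cite{Po}, which Skalski and Zacharias \cite{SZ} adapted to $k$-graphs. Averaging over cubes is F{\o}lner's device, and related averages over path lengths occur in \cite{WZ,RSS}. Separating paths by appending a common path goes back to \cite{Cu}. The conclusion of Lemma~\ref{sep} is an operator form of the aperiodicity condition of \cite{LS}, and its proof uses a shift computation like one in \cite{Sh}. The cofinality arguments adapt those of \cite{BPRS,KP}. Detecting periodicity in the boundary-path representation is the strategy of \cite{RS1,RS2}.

\section{Definitions and elementary facts}\label{sec:defs}

We order $(\NN\cup\{\infty\})^k$ coordinatewise and write $\wedge,\vee$ for minimum and maximum. The generators of $\NN^k$ are $e_1,\dots,e_k$, and $\one=e_1+\dots+e_k$. Ideals are closed and two-sided.

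A \emph{$k$-graph} is a nonempty countable category $\Lambda$ with a functor $d:\Lambda\to\NN^k$ such that, whenever $d(\lambda)=m+n$, there is a unique factorisation $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. Morphisms are called \emph{paths}. We put $\Lambda^n=d^{-1}(n)$ and identify the objects, or \emph{vertices}, with $\Lambda^0$. The range and source maps are $r$ and $s$, and $\mu\nu$ is defined when $s(\mu)=r(\nu)$. For a set $E$ of paths, $vE$ and $Ev$ are the subsets with range $v$ and with source $v$ respectively.

Call $v$ an \emph{$i$-source} if $v\Lambda^{e_i}=\emptyset$. Throughout, $\Lambda$ is \emph{row-finite}, meaning that each $v\Lambda^n$ is finite. It is also \emph{locally convex}: if $i\ne j$, $\lambda\in\Lambda^{e_j}$ and $s(\lambda)$ is an $i$-source, then so is $r(\lambda)$. Put
\[
\Lambda^{\le n}=\{\lambda\in\Lambda: d(\lambda)\le n,\text{ and $s(\lambda)$ is an $i$-source whenever } d(\lambda)_i<n_i\}.
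\]
Each $v\Lambda^{\le n}$ is nonempty: among the paths in $v\Lambda$ of degree at most $n$, take one of maximal degree.

\subsection*{The algebra}
$A=C^*(\Lambda)$ is the universal $C^*$-algebra generated by partial isometries $s_\lambda$, $\lambda\in\Lambda$, such that
\begin{itemize}
\item[(CK1)] the $s_v$, $v\in\Lambda^0$, are mutually orthogonal projections;
\item[(CK2)] $s_\mu s_\nu=s_{\mu\nu}$ when $s(\mu)=r(\nu)$;
\item[(CK3)] $s_\lambda^*s_\lambda=s_{s(\lambda)}$;
\item[(CK4)] $s_v=\sum_{\lambda\in v\Lambda^{\le n}}s_\lambda s_\lambda^*$ for all $v\in\Lambda^0$ and $n\in\NN^k$.
\end{itemize}
Projections whose sum is a projection are mutually orthogonal, so (CK1) and (CK4) give
\begin{equation}\label{orth}
s_\lambda^*s_\mu=0\qquad\text{for distinct }\lambda,\mu\in\Lambda^{\le n}.
\end{equation}
For $\alpha\in\Lambda$, the set $\alpha\Lambda^{\le n}=\{\alpha\mu:\mu\in s(\alpha)\Lambda^{\le n}\}$ is contained in $\Lambda^{\le n+d(\alpha)}$ by definition. By (CK4) we have $s_\alpha^*=\sum_{\mu\in s(\alpha)\Lambda^{\le n}}s_\mu s_{\alpha\mu}^*$, so \eqref{orth} gives
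\begin{equation}\label{vanish}
s_\alpha^*s_\lambda=0\qquad\text{for }\lambda\in\Lambda^{\le n+d(\alpha)}\setminus\alpha\Lambda^{\le n}.
\end{equation}

\subsection*{Boundary paths}
A \emph{generalised path} $x$ of degree $d(x)\in(\NN\cup\{\infty\})^k$ is a family of paths $x(p,q)\in\Lambda^{q-p}$, for $p,q\in\NN^k$ with $p\le q\le d(x)$, such that $x(p,q)x(q,t)=x(p,t)$. Write $x(p)=x(p,p)$ and $r(x)=x(0)$. For $n\in\NN^k$ with $n\le d(x)$, the shift $\sigma^nx$ is given by $(\sigma^nx)(p,q)=x(n+p,n+q)$. Unique factorisation lets us regard each path as a generalised path. It also lets us form $\lambda x$ when $s(\lambda)=r(x)$, and infinite products $\lambda_1\lambda_2\cdots$ of composable paths. We have $x=x(0,n)\,\sigma^nx=\sigma^{d(\lambda)}(\lambda x)$.

We call $x$ a \emph{boundary path} if $x(p)$ is an $i$-source whenever $p\le d(x)$ and $p_i=d(x)_i$. Let $X$ be the set of boundary paths (denoted $\Lambda^{\le\infty}$ in \cite{RS2}). It is plainly closed under shifts. The next two definitions are those of \cite{RS2}.

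The graph is \emph{cofinal} if for all $v\in\Lambda^0$ and $x\in X$ there is $n\le d(x)$ with $v\Lambda x(n)\ne\emptyset$.

For $m\ne n$ in $\NN^k$, the graph has \emph{local periodicity $m,n$ at $v$} if every $x\in vX$ satisfies
\begin{equation}\label{LP}
m-(m\wedge d(x))=n-(n\wedge d(x))\qquad\text{and}\qquad\sigma^{m\wedge d(x)}x=\sigma^{n\wedge d(x)}x.
\end{equation}
It has \emph{no local periodicity} if there are no such $m$, $n$ and $v$.

The following standard facts go back to \cite{RSY}. This is the only place where local convexity is used.

\begin{lemma}\label{paths}
\textup{(a)} If $x\in X$ and $s(\lambda)=r(x)$, then $\lambda x\in X$. Every infinite product of paths in $\Lambda^{\le\one}$ lies in $X$. In particular, $vX\neq\emptyset$ for every vertex $v$.

\textup{(b)} Each $x\in X$ has exactly one initial segment in $\Lambda^{\le n}$, namely $x[n]:=x(0,n\wedge d(x))$.
\end{lemma}

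\begin{proof}
If $r(\lambda)$ is an $i$-source then, by factorisation, $d(\lambda)_i=0$ and $s(\lambda)$ is an $i$-source. The converse follows from local convexity, applied edge by edge.

(a) Suppose that a generalised path $x$ passes through an $i$-source $x(p)$, and that $q\le d(x)$ has $q_i=d(x)_i$. By the previous paragraph $x(p\vee q)$ is an $i$-source, and hence so is $x(q)$. Thus $x\in X$ if and only if $x$ passes through an $i$-source for each $i$ with $d(x)_i<\infty$. This property passes from $x$ to $\lambda x$. It also holds for $x=\lambda_1\lambda_2\cdots$ with all $\lambda_j\in\Lambda^{\le\one}$: if $d(x)_i<\infty$ then $d(\lambda_j)_i=0$ for some $j$, and then $s(\lambda_j)$ is an $i$-source.

(b) We have $x[n]\in\Lambda^{\le n}$ because $x\in X$. If $x(0,p)\in\Lambda^{\le n}$ and $p_i<n_i$, then $x(p)$ is an $i$-source, so $p_i=d(x)_i$. Hence $p=n\wedge d(x)$.
\end{proof}

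\section{Wandering states}

\begin{prop}\label{key}
Let $I$ be an ideal of $A$. Suppose that for each vertex $v$ there is a state $\phi_v$ of $A$ that is wandering at $v$ and vanishes on $I$. Then $I=0$.
\end{prop}

\begin{proof}
For each $(v,j)\in\Lambda^0\times\NN^k$ take a copy of the GNS representation of $\phi_v$, with cyclic vector $\xi_{v,j}$. Let $\rho:A\to B(K)$ be the direct sum of all these copies. Then $\rho(I)=0$. Because the states are wandering, the vectors
\begin{equation}\label{ON}
\rho(s_\lambda)\,\xi_{s(\lambda),j}\qquad(\lambda\in\Lambda,\ j\in\NN^k)
\end{equation}
are orthonormal. Represent $A$ faithfully and nondegenerately on a Hilbert space $H$, so that $\sum_v s_v=1$ strongly. Write $R(a)=\rho(a)\otimes1\in B(K\otimes H)$.

For $n\in\NN^k$ define $V_n:H\to K\otimes H$ by
\begin{equation}\label{V}
V_nh=\sum_{\lambda\in\Lambda^{\le n}}\rho(s_\lambda)\,\xi_{s(\lambda),\,n-d(\lambda)}\otimes s_\lambda^*h .
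\end{equation}
The terms are orthogonal, and (CK4) gives $\sum_{\lambda\in\Lambda^{\le n}}\|s_\lambda^*h\|^2=\sum_v\|s_vh\|^2=\|h\|^2$. So the sum converges and $V_n$ is an isometry. The vector \eqref{ON} can occur in $V_n$ only for $n=d(\lambda)+j$, so the $V_n$ have mutually orthogonal ranges.

Fix $\alpha\in\Lambda$. When we expand $V_{n+d(\alpha)}s_\alpha h$ or $R(s_\alpha^*)V_{n+d(\alpha)}h$ by \eqref{V}, the term indexed by $\lambda$ contains $s_\lambda^*s_\alpha$ or $\rho(s_\alpha^*s_\lambda)$ respectively. By \eqref{vanish}, only the terms with $\lambda=\alpha\mu\in\alpha\Lambda^{\le n}$ survive. Hence
\begin{align*}
V_{n+d(\alpha)}s_\alpha h
&=\sum_{\mu\in s(\alpha)\Lambda^{\le n}}\rho(s_\alpha s_\mu)\,\xi_{s(\mu),\,n-d(\mu)}\otimes s_\mu^*h
=R(s_\alpha)V_nh,\\
R(s_\alpha^*)V_{n+d(\alpha)}h
&=\sum_{\mu\in s(\alpha)\Lambda^{\le n}}\rho(s_\mu)\,\xi_{s(\mu),\,n-d(\mu)}\otimes s_\mu^*s_\alpha^*h
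=V_ns_\alpha^*h,
\end{align*}
where the right-hand equalities use that $s_\alpha s_\mu=0$ when $r(\mu)\ne s(\alpha)$.

Now average over the cube $F_N=\{0,\dots,N-1\}^k$. Define isometries
\[
W_N=N^{-k/2}\sum_{n\in F_N}V_n,\qquad W_N^\alpha=N^{-k/2}\sum_{n\in F_N}V_{n+d(\alpha)} .
\]
The two identities above give $R(s_\alpha)W_N=W_N^\alpha s_\alpha$ and $R(s_\alpha^*)W_N^\alpha=W_Ns_\alpha^*$. Since the $V_n$ are isometries with orthogonal ranges,
\[
\|W_N-W_N^\alpha\|^2=\frac{|F_N\,\triangle\,(F_N+d(\alpha))|}{N^k}\le\frac2N\sum_{i=1}^kd(\alpha)_i\longrightarrow0 .
\]
Therefore $D_N(a):=R(a)W_N-W_Na$ tends to $0$ in norm for $a=s_\alpha$ and for $a=s_\alpha^*$.

The linear maps $D_N$ satisfy $\|D_N(a)\|\le2\|a\|$ and $D_N(ab)=R(a)D_N(b)+D_N(a)b$. So the elements $a$ with $\|D_N(a)\|\to0$ form a closed subalgebra of $A$. It contains every $s_\alpha$ and $s_\alpha^*$, so it is all of $A$. If $a\in I$, then $R(a)=0$, and
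\[
\|a\|=\|W_Na\|=\|D_N(a)\|\longrightarrow0.\qedhere
\]
\end{proof}

To produce wandering states we use the following lemma.

\begin{lemma}\label{sep}
Suppose that $\Lambda$ has no local periodicity. For every vertex $v$ and finite set $E\subseteq\Lambda v$ there is $\tau\in v\Lambda$ such that $s_{\mu\tau}^*s_{\nu\tau}=0$ for all distinct $\mu,\nu\in E$.
\end{lemma}

\begin{proof}
First let $E=\{\mu,\nu\}$ with $\mu\ne\nu$, and put $m=d(\mu)$ and $n=d(\nu)$. We claim that $\mu x\ne\nu x$ for some $x\in vX$.

Suppose not. Then $m\ne n$, since $vX\ne\emptyset$ and initial segments of equal degree coincide. For each $x\in vX$ we have $m+d(x)=n+d(x)$, so for each $i$ either $m_i=n_i$ or $d(x)_i=\infty$. This gives the first equation of \eqref{LP}, which we rewrite as
\[
m+(n\wedge d(x))=n+(m\wedge d(x)).
\]
Shifting $\mu x=\nu x$ by this common value gives the second equation of \eqref{LP}. So $\Lambda$ has local periodicity $m,n$ at $v$, a contradiction.

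Choose $x\in vX$ with $\mu x\ne\nu x$. A boundary path is determined by its initial segments, so $(\mu x)[l]\ne(\nu x)[l]$ for some $l\in\NN^k$. Put $\tau=x[l]$. Since $m+(l\wedge d(x))\ge l\wedge(m+d(x))$, the path $\mu\tau$ begins with $(\mu x)[l]$. Likewise $\nu\tau$ begins with $(\nu x)[l]$. These are distinct elements of $\Lambda^{\le l}$, so $s_{\mu\tau}^*s_{\nu\tau}=0$ by \eqref{orth}.

For general $E$, start with $\tau=v$ and treat the pairs $\mu\ne\nu$ in turn. By unique factorisation $\mu\tau\ne\nu\tau$, so the first case gives $\tau'$ with $s_{\mu\tau\tau'}^*s_{\nu\tau\tau'}=0$. Replace $\tau$ by $\tau\tau'$. This multiplies each earlier relation by $s_{\tau'}^*$ on the left and $s_{\tau'}$ on the right, and so preserves it.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection*{Sufficiency}
Suppose that $\Lambda$ is cofinal and has no local periodicity, and let $I\ne A$ be an ideal.

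\smallskip
\emph{Step 1: $I$ contains no $s_v$.} Let $U=\{v\in\Lambda^0:s_v\notin I\}$. By (CK2) and (CK3), $s_\lambda\notin I$ if and only if $s(\lambda)\in U$, and in that case $r(\lambda)\in U$ too. As $I\ne A$, the set $U$ is nonempty. By (CK4), each vertex of $U$ is the range of a path in $\Lambda^{\le\one}$ with source in $U$. Iterating, Lemma~\ref{paths}(a) gives $x=\lambda_1\lambda_2\cdots\in X$ with every $s(\lambda_j)\in U$. By cofinality, any vertex $v$ is the range of a path with source on $x$. Continuing along $x$, we get a path with range $v$ and source some $s(\lambda_j)$. Hence $v\in U$.

\smallskip
\emph{Step 2: $I=0$.} Fix a vertex $v$. For each finite $E\subseteq\Lambda v$ take $\tau$ as in Lemma~\ref{sep}. The projection $s_{s(\tau)}$ has nonzero image in $A/I$, so there is a state $\psi$ of $A$ with $\psi(I)=0$ and $\psi(s_{s(\tau)})=1$. The state $\phi_E(a)=\psi(s_\tau^*as_\tau)$ vanishes on $I$, and
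\[
\phi_E(s_\mu^*s_\nu)=\psi(s_{\mu\tau}^*s_{\nu\tau})=\delta_{\mu,\nu}\qquad(\mu,\nu\in E).
\]
Order the sets $E$ by inclusion and let $\phi_v$ be a weak$^*$ cluster point of the net $(\phi_E)$. It is positive, has norm at most $1$, vanishes on $I$, and satisfies $\phi_v(s_\mu^*s_\nu)=\delta_{\mu,\nu}$ for all $\mu,\nu\in\Lambda v$. In particular $\phi_v(s_v)=1$, so $\phi_v$ is a state, and it is wandering at $v$. Proposition~\ref{key} gives $I=0$.

\subsection*{Necessity}
On $\ell^2(X)$ define $S_\lambda\delta_x=\delta_{\lambda x}$ if $s(\lambda)=r(x)$, and $S_\lambda\delta_x=0$ otherwise. By Lemma~\ref{paths}(a), $S_\lambda$ is a nonzero partial isometry, and its range is spanned by the boundary paths that begin with $\lambda$. Relations (CK1)--(CK3) are immediate, and (CK4) is Lemma~\ref{paths}(b). So there is a representation $\pi$ of $A$ with $\pi(s_\lambda)=S_\lambda$. In particular every $s_\lambda$ is nonzero.

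\smallskip
\emph{Suppose that $\Lambda$ is not cofinal.} Then for some vertex $v$ the set
\[
Y=\{x\in X: v\Lambda x(n)=\emptyset\text{ for all }n\le d(x)\}
\]
is nonempty. The property $v\Lambda x(n)\ne\emptyset$ persists as $n$ increases, so $x\in Y$ if and only if $\lambda x\in Y$, whenever $\lambda x$ is defined. Thus $\ell^2(Y)$ and its orthogonal complement are invariant under every $S_\lambda$, and $\pi$ restricts to a representation on $\ell^2(Y)$. This restriction is nonzero, since $S_{r(x)}\delta_x=\delta_x$. It kills $s_v\neq 0$, since no path in $Y$ has range $v$. So $A$ is not simple.

\smallskip
\emph{Suppose that $\Lambda$ has local periodicity $m,n$ at $v$.} Choose $\lambda\in v\Lambda^{\le m\vee n}$, and put
\[
p=m\wedge d(\lambda),\qquad q=n\wedge d(\lambda),\qquad \alpha=\lambda(p,d(\lambda)),\qquad \beta=\lambda(q,d(\lambda)).
\]
Let $y$ be any element of the nonempty set $s(\lambda)X$. Lemma~\ref{paths}(b) gives $d(\lambda)=(m\vee n)\wedge d(\lambda y)$, so $m\wedge d(\lambda y)=p$ and $n\wedge d(\lambda y)=q$. For $x=\lambda y$, equations \eqref{LP} therefore say that $m-p=n-q$ and $\alpha y=\beta y$. Hence $S_\alpha=S_\beta$, while $d(\beta)-d(\alpha)=m-n\ne0$.

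Choose $z\in\TT^k$ with $z^{d(\alpha)}\ne z^{d(\beta)}$, where $z^l=\prod_iz_i^{l_i}$. The operators $z^{d(\mu)}S_\mu$ also satisfy (CK1)--(CK4). The representation they define sends $s_\alpha-s_\beta$ to $(z^{d(\alpha)}-z^{d(\beta)})S_\alpha\ne0$. So $s_\alpha-s_\beta$ is a nonzero element of the proper ideal $\ker\pi$, and $A$ is not simple. This completes the proof of Theorem~\ref{main}. \qed

\begin{rmk}
The argument also proves both uniqueness theorems (compare \cite[Theorems 4.1 and 4.3]{RSY}). Let $I$ be an ideal containing no $s_v$.

If $\Lambda$ has no local periodicity, then $I=0$ by Step~2, which does not use cofinality. This is the Cuntz--Krieger uniqueness theorem.

Suppose instead that $I$ is invariant under the gauge action $\gamma_z(s_\lambda)=z^{d(\lambda)}s_\lambda$. Given $v$, take a state $\psi$ with $\psi(I)=0$ and $\psi(s_v)=1$, and put $\phi_v(a)=\int_{\TT^k}\psi(\gamma_z(a))\,dz$. This state vanishes on $I$, and $\phi_v(s_v)=1$. For distinct $\mu,\nu\in\Lambda v$ we have $\phi_v(s_\mu^*s_\nu)=0$, by integration if $d(\mu)\ne d(\nu)$ and by \eqref{orth} otherwise. So $I=0$ by Proposition~\ref{key}. This is the gauge-invariant uniqueness theorem.
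\end{rmk}

\end{document}
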